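# Maximal independent sets in Borel graphs and $\omega_1$-sequences of reals

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of the theorem of Horowitz and Shelah that, for some Borel graph, $ZF+DC+$"the graph has no maximal independent set" is equiconsistent with $ZFC+$"there is an inaccessible cardinal". The graph is chosen so that a maximal independent set yields, by a direct recursion in $ZF$, an $\omega_1$-sequence of distinct reals.

## Introduction

Many sets of reals obtained from Zorn's lemma are maximal independent sets in Borel graphs. Vitali sets and maximal eventually different families are examples. Here a set of vertices is *independent* if no two of its members are adjacent. Horowitz and Shelah proposed comparing Borel graphs by the consistency strength of having no maximal independent set, and showed that large cardinals can be needed:

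**Theorem [HwSh1], [HwSh2]:** For some Borel graph $G$, the theories $ZF+DC+$"$G$ has no maximal independent set" and $ZFC+$"there is an inaccessible cardinal" are equiconsistent.

Their vertices code labelled linear orders together with enumerations of initial segments. Countable independent sets are extended by a direct limit. Uncountable ones are excluded from the Levy model by embedding three mutually generic copies of a forcing into the collapse.

Another such graph, Turing incomparability, is provided by an earlier result of Chong and Yu:

**Theorem [CY]:** $ZF+DC+$"the Turing degrees have no maximal chain" is equiconsistent with $ZFC+$"there is an inaccessible cardinal".

For that graph, one shows that a maximal chain is uncountable and has no perfect subset, and then applies the perfect set property in Solovay's model. Mutual genericity enters there through Solovay's construction of a perfect set of generics.

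The purpose of this note is to remove that step. A vertex of our graph $H$ is a pair $A\subsetneq B$ of enumerated countable sets of reals. A maximal independent set is then a rule $A\mapsto B$ for enlarging countable sets, and maximality ensures that the rule can be iterated $\omega_1$ times. So we only need to know that the Levy model has no $\omega_1$-sequence of distinct reals, which is immediate from homogeneity. The proof uses no mutual genericity, no embedding or absorption lemma for the collapse, and no regularity property of sets of reals.

The new ingredients are the graph and Claim 4. The recursion in that claim is the one behind Zermelo's well-ordering theorem (see [Ka1]). Claim 3 is a pared-down form of Claim 5 of [HwSh1], and the passage to inaccessible cardinals is classical ([Sp], [So]). A separate section, not needed for the main result, gives a short proof for the particular graph of [HwSh1] as well. That section does use the perfect set property.

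## The main result

We write $\mathbb R$ for $2^\omega$. Countable sets may be finite or empty. The words "comparable" and "chain", applied to sets of reals, refer to inclusion.

**Definition 1:** The graph $H$ is given by the following clauses.

a. A vertex is a pair $x=(u,v)$ of sequences of reals, each of length at most $\omega$, such that $\operatorname{ran}(u)\subsetneq\operatorname{ran}(v)$. We write $A_x=\operatorname{ran}(u)$ and $B_x=\operatorname{ran}(v)$.

b. Distinct vertices $x,y$ are *non-adjacent* iff $A_x\neq A_y$ and $\{A_x,B_x,A_y,B_y\}$ is a chain.

Inclusion of ranges is expressed by $\forall n\,\exists m\,(u(n)=v(m))$, so it is a Borel relation on the Polish space $\mathbb R^{\le\omega}$. Hence $H$ is a Borel graph.

**Theorem 2:** The theories $ZF+DC+$"$H$ has no maximal independent set" and $ZFC+$"there is an inaccessible cardinal" are equiconsistent.

We derive the theorem from two claims, neither of which involves forcing.

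**Claim 3 $(ZF)$:** If $\omega_1^{L[a]}=\omega_1$ for some real $a$, then $H$ has a maximal independent set.

**Claim 4 $(ZF)$:** If $H$ has a maximal independent set, then there is an $\omega_1$-sequence of distinct reals.

**Proof of Claim 3:** Using choice in $L[a]$, pick distinct reals $(s_\alpha:\alpha<\omega_1)$, put $S_\alpha=\{s_\beta:\beta<\alpha\}$, and pick vertices $(x_\alpha:\alpha<\omega_1)$ with $A_{x_\alpha}=S_\alpha$ and $B_{x_\alpha}=S_{\alpha+1}$. These vertices form an independent set.

Suppose that a further vertex $y$, not necessarily in $L[a]$, can be added. Then $A_y$ is comparable with, and different from, every $S_\alpha$. As $A_y$ is countable, there is a least $\alpha$ with $s_\alpha\notin A_y$. By minimality, $S_\alpha\subseteq A_y$. By comparability with $S_{\alpha+1}$, we have $A_y\subseteq S_{\alpha+1}\setminus\{s_\alpha\}=S_\alpha$. So $A_y=S_\alpha$, a contradiction. $\square$

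**Proof of Claim 4:** Let $X$ be a maximal independent set. Then $\mathcal C=\{A_x:x\in X\}\cup\{B_x:x\in X\}$ is a chain. We first show:

$(*)$ If a countable set of reals $A$ is comparable with every member of $\mathcal C$, then $A=A_x$ for exactly one $x\in X$.

By independence there is at most one such $x$. Suppose there is none. If some member of $\mathcal C$ properly contains $A$, let $B$ be such a member. Otherwise $A$ contains every member of $\mathcal C$, and we let $B=A\cup\{t\}$ for some real $t\notin A$. In both cases $\mathcal C\cup\{A,B\}$ is a chain. So a vertex $y$ with $A_y=A$ and $B_y=B$ lies outside $X$ and is adjacent to no member of $X$. This contradicts maximality and proves $(*)$.

By recursion on $\alpha<\omega_1$, let $x_\alpha$ be the unique member of $X$ such that
$$A_{x_\alpha}=\bigcup_{\beta<\alpha}B_{x_\beta}.$$
We check that $(*)$ applies. The union is countable, since $\alpha$ is countable and each $x_\beta$ supplies an enumeration of $B_{x_\beta}$. It is comparable with each $C\in\mathcal C$, since $C$ either contains all the $B_{x_\beta}$ or is contained in one of them.

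Let $t_\alpha$ be the first real in the enumeration of $B_{x_\alpha}$ that is not in $A_{x_\alpha}$. If $\beta<\alpha$, then $t_\beta\in A_{x_\alpha}$, so $t_\beta\ne t_\alpha$. $\square$

**Proof of Theorem 2:** Assume $ZF+DC$ and that $H$ has no maximal independent set. By $DC$, $\omega_1$ is regular, so it is regular in $L$. Suppose that $\omega_1=(\lambda^+)^L$. Then $\lambda$ is countable, and a real $a$ coding a well-ordering of type $\lambda$ satisfies $\omega_1^{L[a]}=\omega_1$, contrary to Claim 3. Thus $\omega_1$ is a regular limit cardinal of $L$, hence inaccessible in $L$.

Conversely, let $\kappa$ be inaccessible in $\mathbf V\models ZFC$, and let $g$ be generic for $Coll(\omega,<\kappa)$. We use three textbook facts (see [Ka2], §§10–11):

1. In $\mathbf V[g]$, as in any model of $ZFC$, $L(\mathbb R)$ satisfies $ZF+DC$, and each of its members is definable from ordinals and a real.
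2. We have $\omega_1^{\mathbf V[g]}=\kappa$. Every real lies in some $\mathbf V[g\restriction\lambda]$ with $\lambda<\kappa$, and each of these models has fewer than $\kappa$ reals.
3. A real definable in $\mathbf V[g]$ from parameters in $\mathbf V[g\restriction\lambda]$ lies in $\mathbf V[g\restriction\lambda]$, because the remaining forcing is weakly homogeneous.

Let $(t_\alpha:\alpha<\kappa)$ be a sequence of reals in $L(\mathbb R)^{\mathbf V[g]}$. By (1) and (2), it is definable from ordinals and a real in some $\mathbf V[g\restriction\lambda]$. By (3), every $t_\alpha$ lies in that model, so by (2) the $t_\alpha$ are not pairwise distinct. Since $\kappa$ is the $\omega_1$ of $L(\mathbb R)^{\mathbf V[g]}$, Claim 4 shows that $H$ has no maximal independent set in this model of $ZF+DC$. $\square$

**Remark:** The same arguments show in $ZF$ that $H$ has a maximal independent set iff there is a sequence of injections $(f_\alpha:\alpha\to\omega)_{\alpha<\omega_1}$. In the proof of Claim 4, let $f_\alpha(\beta)$ be the first position of $t_\beta$ in the enumeration of $A_{x_\alpha}$. Conversely, given the $f_\alpha$, let $s_\alpha$ code the well-ordering $\{(f_\alpha(\beta),f_\alpha(\gamma)):\beta\le\gamma<\alpha\}$. These reals are distinct, and $f_\alpha$ determines an enumeration of $S_\alpha$. This is all that the proof of Claim 3 took from $L[a]$.

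## The original graph

We state the definition from [HwSh1] with the points of each order identified with the reals that label them.

**Definition 5:** A vertex of $G$ is a real $r$ coding a structure $M_r$ that consists of:

a. a countable set of reals $A_r$ with a linear order;

b. for each $s\in A_r$, a bijection from the set of predecessors of $s$ onto an initial segment of $\omega$.

Write $r\prec r'$ if $M_r$ is the restriction of $M_{r'}$ to the predecessors of some $s\in A_{r'}$. This relation is Borel. Distinct vertices $r,r'$ are non-adjacent iff $r\prec r'$ or $r'\prec r$.

**Theorem 6:** Theorem 2 holds with $G$ in place of $H$.

The second half of the proof follows the route described above for Turing chains, using Sierpiński's Fubini argument for orders with countable initial segments.

**Proof:** Suppose that $\omega_1^{L[a]}=\omega_1$. In $L[a]$, take $s_\alpha$ and $S_\alpha$ as in Claim 3. Order these reals by their indices, attach to each $s_\alpha$ a bijection $S_\alpha\to|\alpha|$, and pick a code $r_\alpha$ for the resulting structure on $S_\alpha$. The $r_\alpha$ form an independent set. If a further vertex $y$ could be added, $A_y$ would be comparable with, and different from, every $S_\alpha$. The proof of Claim 3 shows that this is impossible. So Claim 3 holds for $G$, and the lower bound follows as in Theorem 2.

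For the upper bound, we use Solovay's theorem [So] that $ZF+DC+$"every uncountable set of reals contains a copy of the Cantor space" is consistent relative to an inaccessible cardinal. Work in this theory, and let $X$ be independent in $G$. Two vertices coding the same structure are adjacent. Hence each $r\in X$ has only countably many $\prec$-predecessors in $X$, at most one for each $s\in A_r$.

If $X$ were uncountable, it would contain a copy $P$ of the Cantor space, which we equip with the coin-tossing measure. By Fubini's theorem, the restriction of $\prec$ to $P^2$ is null, and so are its converse and the diagonal. By independence these three sets cover $P^2$, a contradiction.

So $X$ is countable, and the structures $M_r$ for $r\in X$ are linearly ordered by end extension. Take their union, put a new real on top, and attach to it a bijection as in Definition 5(b). A code for this structure is $\prec$-above every member of $X$, so $X$ is not maximal. $\square$

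## Open problems

The remark after the proof of Theorem 2 identifies the fragment of choice that corresponds to $H$. We do not know whether the conclusion of Claim 4 can be captured in the same way.

**Problem 1:** Is there a Borel graph which, provably in $ZF+DC$, has a maximal independent set iff there is an $\omega_1$-sequence of distinct reals?

Our method does not address the following question, which goes back to Problem 2 of [HwSh1] and is asked for hypergraphs in [Sc].

**Problem 2:** Over $ZF+DC$, can the absence of maximal independent sets in a Borel graph have the consistency strength of a measurable cardinal?
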